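\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{kor}[tm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\bt}{\tilde{\mathfrak b}}
\newcommand{\W}{\mathcal W}
\newcommand{\Wt}{\widetilde{\mathcal W}}
\newcommand{\Rt}{\tilde R}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Db}{\bar D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Characters of Feigin--Stoyanovsky type subspaces]
{Characters of Feigin--Stoyanovsky type subspaces of standard modules of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
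\subjclass[2020]{Primary 17B67; Secondary 05A19, 05E05, 20C08}
\keywords{affine Lie algebras, principal subspaces, character formulas, Demazure operators}

\begin{abstract}
We prove a recurrence relation that raises the level of a Feigin--Stoyanovsky
type subspace by one. It holds for every untwisted affine Lie algebra that has
such subspaces, and for every dominant integral weight. By solving it we write
every character of level $k$ as a $k$-fold sum of Andrews--Gordon type. The
summands are positive for a class of weights that contains all weights of level
one and all weights in type $C_\ell^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

B.\,Feigin and A.\,Stoyanovsky showed in [FS] that the characters of principal
subspaces of standard $A_1^{(1)}$-modules are the multiple sums of the
Andrews--Gordon identities [A]. The commutative analogues of these subspaces in
higher rank, now called Feigin--Stoyanovsky type subspaces, go back to M.\,Primc
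[P1,2]. They have monomial bases at all levels in types $A_\ell^{(1)}$ and
$C_\ell^{(1)}$ (see [P1], [T1], [BPT]). For $D_4^{(1)}$, spanning sets at all
levels were recently found in [BJT].

Less is known about characters. G.\,Trup\v cevi\'c [T2] computed them at level
one, for $A_\ell^{(1)}$ with any minuscule weight and for $D_4^{(1)}$, and gave
the formula for the basic module of $D_\ell^{(1)}$ with the weight $\omega_1$.
M.\,Jerkovi\'c [J2] found recurrence relations for $B_2^{(1)}$ and solved them
at level one. At higher levels there are bosonic formulas for $A_\ell^{(1)}$
with the weight $\omega_1$ or $\omega_\ell$ ([FJLMM], [M]), and fermionic
formulas for $A_2^{(1)}$ ([FJMMT], [J1], [JP]).

For vacuum modules in types $A$ and $C$, the monomial bases can be read as
arrays on a cylinder or a strip with bounded sums along paths. T.\,Imamura,
M.\,Mucciconi, T.\,Sasamoto and T.\,Scrimshaw [IMSS] enumerate cylindrical
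arrays by Hall--Littlewood polynomials. O.\,Yao [Y] and X.\,Ding [D] proved the
related two-variable Hall--Littlewood sums conjectured in [KRTW]. These sums
concern extreme initial conditions; the extension to general ones is posed as a
problem in [KRTW].

In this paper we obtain character formulas for all types, all levels and all
highest weights. Let $\g$ be a simple Lie algebra and let $\omega=\omega_m$ be a
minuscule coweight, so that $\g$ is of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$.
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be the gradation defined by $\omega$, and
consider
$$W(\Lambda)=U(\g_1\otimes\C[t,t^{-1}])\,v_\Lambda\subset L(\Lambda).$$
In \eqref{Z} we define an explicit $q$-difference-reflection operator $Z$, with
one term for each long root of $\g_1$. We prove that for every dominant
integral $\Lambda$
\begin{equation}\label{intro}
\ch W(\Lambda+\Lambda_m)=\sum_{n\ge0}\frac{Z^n}{(q)_n}\,e^{\Lambda_m}\ch W(\Lambda),
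\qquad (q)_n=(1-q)\cdots(1-q^n).
\end{equation}
Under a condition on the support of $\Lambda$, the same holds with any weight
$\Lambda_j$ of level one in place of $\Lambda_m$ (Theorem \ref{rec_tm}).
Iteration gives
$$\ch W(\Lambda_{j_1}+\dots+\Lambda_{j_k})=\sum_{n_1,\dots,n_k\ge0}
\frac{Z^{n_k}e^{\Lambda_{j_k}}\cdots Z^{n_1}e^{\Lambda_{j_1}}}{(q)_{n_1}\cdots(q)_{n_k}}$$
for what we call nested sequences $j_1,\dots,j_k$, and every numerator has
nonnegative coefficients (Theorem \ref{pos_tm}). This covers the weights
$k_0\Lambda_0+k_j\Lambda_j+k_m\Lambda_m$ in every type, hence all modules
treated in [T2]. It also covers all weights for $C_\ell^{(1)}$, and all weights
for $A_\ell^{(1)}$ with $m=1$ or $m=\ell$. For an arbitrary weight we obtain a
$k$-fold sum of the same shape applied to an explicit finite sum of
exponentials (Theorem \ref{all_tm}); there we do not claim positivity.

We use no monomial bases. The space $W(\Lambda)$ is a union of translated
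Demazure modules, a point of view that goes back to [FS] and [FJLMM]. So its
character is the value at $e^\Lambda$ of an operator $\Phi$ that does not depend
on $\Lambda$. We characterize $\Phi$ by a $q$-difference equation, and find how
this equation changes under conjugation by $e^{\Lambda_m}$.

Several ingredients come from elsewhere. The operator $Z$ is a Bernstein
central element of the affine $0$-Hecke algebra of $\g_0$ (cf.\ [O]). On
invariant functions it is a limit of a Macdonald operator, and in type $A$ its
conjugates are the operators of [Ji], [G] and [DK]. Proposition \ref{cubic} is
a nonsymmetric analogue of a $q$-commutation relation of [DK]. The proof of
Lemma \ref{const} uses the periodic module of [Lu] at parameter zero. For
principal subspaces, fermionic sums were connected with Toda difference
operators in [FFJMM].

Section \ref{def_sect} contains the definitions and the construction of $\Phi$.
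The recurrence relations are proved in Section \ref{rec_sect} and solved in
Section \ref{char_sect}. In Section \ref{case_sect} we write the formulas in
coordinates for types $A_\ell$, $C_\ell$ and $D_\ell$.

\section{Feigin--Stoyanovsky type subspaces and Demazure operators}
\label{def_sect}

\subsection{Notation}
Let $\g$ have root system $R$, simple roots $\alpha_1,\dots,\alpha_\ell$,
fundamental weights $\omega_1,\dots,\omega_\ell$, highest root $\theta$ and Weyl
group $\W$. We normalize $\ip\theta\theta=2$ and use the form to identify weights
with coweights. The weight, coweight and coroot lattices are $P$, $P^\vee$ and
$Q^\vee$.

Fix $m$ such that $\alpha_m$ has coefficient $1$ in $\theta$. Then $\alpha_m$ is
long. Put $\omega=\omega_m$, $I_0=\{1,\dots,\ell\}\setminus\{m\}$ and
$$\Gamma=\{\gamma\in R\mid\ip\gamma\omega=1\},\qquad R_0=\{\alpha\in R\mid\ip\alpha\omega=0\}.$$
Elements of $\Gamma$ are called \emph{colors}, and
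$\g_1=\bigoplus_{\gamma\in\Gamma}\g_\gamma$. Let $\W_0$ be the Weyl group of
$R_0$. The long colors form a single orbit
$\Gamma_{\rm long}=\W_0\theta=\W_0\alpha_m$, and they pair with $R_0$ to $0$ or
$\pm1$. Any two colors satisfy $\ip\gamma{\gamma'}\ge0$, since their sum is not
a root.

Let $\gt$ be the untwisted affine Lie algebra, with standard Borel subalgebra
$\bt$, real roots $\Rt=R+\Z\delta$ and $\alpha_0=\delta-\theta$ (cf.\ [K]).
Weights are taken in $P\oplus\Z\Lambda_0\oplus\Q\delta$, and $q=e^{-\delta}$.
The group $\Wt=P^\vee\rtimes\W$ acts on them; if $\mu$ has level $k$, then
$$t_\xi\mu=\mu+k\xi-\big(\ip\mu\xi+\tfrac k2\ip\xi\xi\big)\delta .$$
Put $T=t_\omega$. The fundamental weights $\Lambda_i$ are defined modulo
$\delta$, and we choose $\Lambda_m=T\Lambda_0$. We call $\ip\mu\omega$ the
\emph{charge} of $\mu$.

For a standard module $L(\Lambda)$ with highest weight vector $v_\Lambda$, put
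$W(\Lambda)=U(\g_1\otimes\C[t,t^{-1}])v_\Lambda$ and
$\ch W(\Lambda)=\sum_\mu\dim W(\Lambda)_\mu\,e^\mu$. The character studied in
[T2] is $\chi_{W(\Lambda)}=e^{-\Lambda}\ch W(\Lambda)$.

\subsection{Demazure operators}
An \emph{operator} is a finite sum $\sum f_yy$, $y\in\Wt$, where the $f_y$ are
rational functions of the $e^\mu$. Its \emph{support} is $\{y\mid f_y\ne0\}$.
Operators act on everything to their right. For $\beta\in\Rt$ put
\begin{equation}\label{Dbeta}
D_\beta=\frac1{1-e^{-\beta}}+\frac1{1-e^{\beta}}\,s_\beta,\qquad \Db_\beta=D_\beta-1,
\end{equation}
and write $D_i,\Db_i$ when $\beta=\alpha_i$. Then $s_iD_i=D_i$ and
$D_i\Db_i=\Db_iD_i=0$. The operator $D_i$ commutes with $e^\mu$ if
$\ip\mu{\alpha_i^\vee}=0$, and
\begin{equation}\label{rank1}
e^\mu D_i=\Db_ie^{s_i\mu}\qquad\text{if }\ip\mu{\alpha_i^\vee}=-1 .
\end{equation}
For a reduced word $x=s_{i_1}\cdots s_{i_r}\pi$, where $\pi$ has length
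$l(\pi)=0$, put $D_x=D_{i_1}\cdots D_{i_r}\pi$, and define $\Db_x$ likewise. We
recall some standard facts. Both operators depend only on $x$, are supported on
$\{y\le x\}$ for the Bruhat order, and have the same nonzero coefficient at $x$.
Moreover
\begin{equation}\label{mob}
D_x=\sum_{y\le x}\Db_y,\qquad \Db_x=\sum_{y\le x}(-1)^{l(x)-l(y)}D_y,\qquad D_xD_y=D_{x*y},
\end{equation}
where $*$ is the Demazure product.

We also need the root system $\Rt_0=R_0+\Z\delta$, with positive roots
$\Rt_0^+=\Rt_0\cap\Rt^+$, and the group $\Wt_0=P^\vee\rtimes\W_0$. They have
their own simple roots, length function and operators $D^0_x,\Db^0_x$. For
$x\in\W_0$ these are $D_x,\Db_x$. Let $\HH^0$ be the ring spanned over $\Z$ by
the $D_x^0$, $x\in\Wt_0$.

Let $w_\circ$ and $w_\bullet$ be the longest elements of $\W$ and $\W_0$, and put
$u=w_\bullet w_\circ$. This is the shortest element of $\W_0w_\circ$, and
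$R^+\cap uR^-=\Gamma$. So $Tu$ preserves $\Rt^+$, and $\sigma=(Tu)^{-1}$ has
length zero. Put
$$Y=D_{T^{-1}}=D_u\sigma,\qquad \bar Y=\Db_u\sigma,\qquad \Phi_N=T^NY^N .$$
Since $T$ fixes $\alpha_i$ for $i\in I_0$, the operators $T,Y,\bar Y$ commute
with these $D_i$. Since $\sigma\Lambda_m=\Lambda_0$,
\begin{equation}\label{YL}
Ye^{\Lambda_m}=e^{\Lambda_0}Y .
\end{equation}

The Demazure character formula [Ku, Ch.\ VIII] states that
$\ch U(\bt)v_{x\Lambda}=D_xe^\Lambda$ for $x\in Q^\vee\rtimes\W$. Let
$N\omega\in Q^\vee$, $N\geq 0$. The algebra $T^N\bt$ is the sum of
$\g_1\otimes t^{-N}\C[t]$ and a subalgebra of $\bt$. So a lift of $T^N$ maps
$U(\bt)v_{T^{-N}\Lambda}$ onto $U(\g_1\otimes t^{-N}\C[t])v_\Lambda$, and
\begin{equation}\label{dem}
\ch U(\g_1\otimes t^{-N}\C[t])v_\Lambda=\Phi_N(e^\Lambda).
\end{equation}

\subsection{The operator $Z$}
For $\gamma\in\Gamma_{\rm long}$ let $a_\gamma$ be the shortest element of $\W_0$
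with $a_\gamma\theta=\gamma$. Put $a_\circ=a_{\alpha_m}$ and
$b_\gamma=a_\circ a_\gamma^{-1}$. As $a_\circ$ is the longest minimal coset
representative, $l(a_\circ)=l(b_\gamma)+l(a_\gamma)$. Define
\begin{equation}\label{Z}
Z=\sum_{\gamma\in\Gamma_{\rm long}}D_{a_\gamma}\,\tau\,\Db_{b_\gamma},\qquad \tau=t_\theta a_\circ^{-1}.
\end{equation}
Note that $a_\gamma\tau b_\gamma=t_\gamma$. On weights of level $k$ the operator
$Z$ raises the charge by $k$.

\begin{lm}\label{Zlm}
The element $\tau$ has length zero in $\Wt_0$, so $Z\in\HH^0$. The operator $Z$
commutes with $D_i$ for $i\in I_0$.
\end{lm}

\begin{proof}
We have $\tau^{-1}(\alpha+n\delta)=a_\circ\alpha+(n+\ip\alpha\theta)\delta$. For
$\alpha\in R_0^+$, the root $a_\circ\alpha$ is negative exactly when
$\ip\alpha\theta=1$. Hence $\tau^{-1}$ preserves $\Rt_0^+$.

Let $Z_\gamma$ be the summand in \eqref{Z}. If $\ip\gamma{\alpha_i}=0$, then
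$a_\gamma^{-1}\alpha_i=\alpha_{i'}$ is a simple root orthogonal to $\theta$, and
$\tau^{-1}\alpha_{i'}=b_\gamma\alpha_i$ is again simple. So $D_i$ passes through
the three factors of $Z_\gamma$ and commutes with it. If $\ip\gamma{\alpha_i}=1$
and $\gamma'=s_i\gamma$, then $Z_\gamma=X\Db_i$ and $Z_{\gamma'}=D_iX$ with
$X=D_{a_\gamma}\tau\Db_{b_{\gamma'}}$. Multiplying $Z_\gamma+Z_{\gamma'}$ by $D_i$
on either side gives $D_iXD_i$.
\end{proof}

\subsection{The operator $\Phi$}
Put $z=e^{\alpha_m}$ and $F=\Q(q,e^{\alpha_i}:i\in I_0)$. Then $T$ fixes $F$ and
sends $z$ to $qz$. Every $(1-e^\beta)^{-1}$, $\beta\in\Rt$, lies in $F[[z]]$. We
write $\equiv$ for congruence of coefficients modulo $z$. By \eqref{Dbeta},
\begin{equation}\label{modz}
yD_i\equiv ys_i,\qquad yD_i\equiv y,\qquad\text{or}\qquad yD_i=D_{y\alpha_i}\,y,
\end{equation}
according as $y\alpha_i$ has charge $1$, $-1$ or $0$.

Let $\deg y$ be the charge of $y\Lambda_m-\Lambda_m$. Let $\M$ be the set of
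formal sums $\sum f_yy$, with $y\in Q^\vee\rtimes\W$ and $f_y\in F[[z]]$, that
are finite modulo each power of $z$ and on whose support $\deg$ is bounded
below. If $\mu$ has level $k\ge0$, then the charge of $y\mu-\mu$ differs from
$k\deg y$ by a bounded amount. So for $X\in\M$ both $X(e^\mu)\in e^\mu F((z))$
and $e^{-\mu}Xe^\mu\in\M[z^{-1}]$ are defined.

We write $X_N\to X$ if $\deg$ has a common lower bound on the supports, and if,
modulo each power of $z$, the supports lie in a fixed finite set and the
coefficients converge $q$-adically. Such limits commute with evaluation at and
conjugation by $e^\mu$ as above, and with right multiplication by $D_i$.

Define an $F$-linear map on $\M$ by
$$\RR X=TXY=(TXT^{-1})\,\Phi_1 .$$
It does not decrease the lower bound of $\deg$. Indeed, the support of $\Phi_1$
fixes $\Lambda_m$, and $TyT^{-1}=t_{\omega-\bar y\omega}\,y$, where $\bar y\in\W$
is the image of $y$. It also commutes with limits.

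\begin{prop}\label{Phi}
The limit $\Phi=\lim\Phi_N$ exists in $\M$. It satisfies $\Phi\equiv1$, and
$\deg\ge0$ on its support. Furthermore:

$(i)$ For $X\in\M$, the constant term $h$ of $\RR X$ with respect to $z$ is
supported on $\Wt_0$, and $\RR^NX\to h\Phi$. If $X\equiv1$, then $h=1$.

$(ii)$ For every $r\ge0$,
$$\Phi-\sum_{i=0}^r\frac{(-1)^iq^{i(i+1)/2}}{(q)_i(q)_{r-i}}\,\Phi_{2r-i}\ \in\ z^{r+1}\M .$$

$(iii)$ $\ch W(\Lambda)=\Phi(e^\Lambda)$ for every dominant integral $\Lambda$.
\end{prop}

\begin{proof}
By \eqref{modz}, the support of $yD_u$ modulo $z$ lies over the coset
$\W_0(\bar y*u)$. This coset is $\W_0u$, because $\bar y*u\ge u$. So $\RR y$ is
supported on $\Wt_0$ modulo $z$. If $y\in\Wt_0$, only the first case of
\eqref{modz} occurs along a reduced word for $u$, and $\RR y\equiv TyT^{-1}=y$.
Therefore
$$(\RR-q^r)\RR=0\qquad\text{on }z^r\M/z^{r+1}\M .$$
It follows that, modulo $z^{r+1}$ and for $N>r$, the element $\RR^NX$ has the
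form $X_0+q^NX_1+\dots+q^{rN}X_r$ with $X_i$ independent of $N$. Hence $\RR^NX$
converges to a fixed point of $\RR$ with constant term $h$. For $X=1$ we obtain
$\Phi$.

The map $\Pi_r=\RR^r\prod_{i=1}^r(\RR-q^i)/(1-q^i)$ sends $z\M$ into $z^{r+1}\M$
and is the identity on fixed points of $\RR$. So a fixed point is determined by
its constant term. As $T$ commutes with $h$, the element $h\Phi$ is fixed, and
$(i)$ follows. Applying $\Pi_r$ to $\Phi-1$ and using the $q$-binomial theorem
gives $(ii)$. Finally, the space in \eqref{dem} agrees with $W(\Lambda)$ up to
$q$-degree $N$, which gives $(iii)$.
\end{proof}

\section{Recurrence relations}
\label{rec_sect}

Let $j\in\{0,\dots,\ell\}$ be such that $\Lambda_j$ has level one. Denote by
$J(j)$ the connected component of $m$ in the Dynkin diagram of $\g$ with the
node $j$ removed. In particular $J(0)=\{1,\dots,\ell\}$, and we put
$J(m)=\emptyset$.

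\subsection{A commutation relation}
In this subsection $j\ne m$. Put
$$\nu=\Lambda_j-\Lambda_m,\qquad J=J(j),\qquad J'=J\setminus\{m\}.$$
Then $\ip\nu{\alpha_m^\vee}=-1$, the weight $\nu$ is orthogonal to $\alpha_i$ for
$i\in J'$, and it is dominant for $R_0$. Let $\Gamma_J$ be the set of colors
supported on $J$; for $j\neq0$ these are the colors not involving $\alpha_j$. A
color $\gamma\notin\Gamma_J$ has $0<\ip{\omega_j}\gamma\le\ip{\omega_j}\theta=1$.
Since $\gamma^\vee$ is $\gamma$ or $2\gamma$, for $\gamma\in\Gamma\setminus\Gamma_J$
we get
\begin{equation}\label{pair}
\ip\nu{\gamma^\vee}\in\{0,-1\},\quad\text{and}\quad\ip\nu\gamma=0\ \text{ if $\gamma$ is long.}
\end{equation}

Let $\W_J$ and $\W_{J'}$ be the parabolic subgroups, $w_J$ the longest element of
$\W_J$, and $u_J$ the shortest element of $\W_{J'}w_J$. Then
$R^+\cap u_JR^-=\Gamma_J$. So reduced words for $u_J$ begin with $s_m$ and extend
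to reduced words for $u$. For $i\in J'$ the root $u_J^{-1}\alpha_i=\alpha_{i'}$ is
simple, so
\begin{equation}\label{inter}
D_iD_{u_J}=D_{u_J}D_{i'},\qquad D_i\Db_{u_J}=\Db_{u_J}D_{i'} .
\end{equation}

\begin{lm}\label{gor}
$e^\nu D_{u_J}=\Db_{u_J}e^{u_J^{-1}\nu}$.
\end{lm}

\begin{proof}
The operator $C=D_{u_J}-e^{-\nu}\Db_{u_J}e^{u_J^{-1}\nu}$ is supported on
$\{x<u_J\}$. By \eqref{rank1} both of its terms have the left factor $D_m$, so
$s_mC=C$. By \eqref{inter}, $D_iC=CD_{i'}$ for $i\in J'$. Hence $s_mD_aC=D_aC$ for
all $a\in\W_{J'}$.

Suppose that $C\ne0$. Take $x$ of maximal length in its support, and
$a\in\W_{J'}$ such that $ax$ is the longest element of $\W_{J'}x$. Then
$l(ax)=l(a)+l(x)$, so $ax$ lies in the support of $D_aC$ and has maximal length
there. This support also contains $s_max$, so $s_max<ax$. Thus every $s_i$,
$i\in J$, is a left descent of $ax$, and $ax=w_J$. This contradicts $x<u_J$.
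\end{proof}

\begin{prop}\label{cubic}
$Y^2e^\nu D_{u_J}=Ye^{T^{-1}\nu}\,YD_{u_J}$.
\end{prop}

\begin{proof}
Move $e^\nu$ to the right through $D_u$. For the factor $D_{u_J}$ use Lemma
\ref{gor}, and for the remaining factors use \eqref{pair} and \eqref{rank1}. We
obtain
\begin{equation}\label{H}
e^\nu D_u=He^{u^{-1}\nu},\qquad\text{that is,}\qquad e^{T^{-1}\nu}Y=H\sigma e^\nu,
\end{equation}
where $H$ is an integer combination of the $D_x$, $x\le u$. By the first equality,
$D_u-H$ is supported on
$$S=\{x\le u\mid xu^{-1}\nu\ne\nu\}.$$
Modulo $\delta$, the weight $u^{-1}\nu$ equals $\sigma\nu=\sigma\Lambda_j-\Lambda_0$,
so it is dominant for $R$. Hence $xu^{-1}\nu$ weakly decreases as $x$ increases,
and $S$ is a lower set for the Bruhat order. So $D_u-H$ is an integer combination
of the $D_x$, $x\in S$, and it is enough to prove
\begin{equation}\label{van}
YD_x\sigma\,e^\nu D_{u_J}=0\qquad\text{for }x\in S .
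\end{equation}

Fix $x\in S$. Then $\eta=xu^{-1}\nu-\nu$ is a nonzero sum of positive roots. If
$\eta$ had charge zero, we would have $\ip\nu\eta\ge0$, contradicting
$\ip{\nu+\eta}{\nu+\eta}=\ip\nu\nu$. So, with $\lambda=ux^{-1}\omega$,
\begin{equation}\label{chg}
\ip{\lambda-\omega}\nu=\ip{xu^{-1}\nu-\nu}\omega>0 .
\end{equation}

We claim that $\ip\lambda\gamma=-1$ for some $\gamma\in\Gamma_J$. Any
$\lambda'\in\W\omega$ other than $\omega$ pairs to $-1$ with a long color
$\gamma$, because its $R_0$-dominant $\W_0$-conjugate pairs to $-1$ with
$\alpha_m$. Then $s_\gamma\lambda'=\lambda'+\gamma$. Repeating this step we get
$\omega=\lambda+\gamma_1+\dots+\gamma_r$, with long colors satisfying
$\ip{\lambda+\gamma_1+\dots+\gamma_{p-1}}{\gamma_p}=-1$. Colors have nonnegative
inner products and $\lambda$ is minuscule, so $\ip\lambda{\gamma_p}=-1$ for all
$p$. By \eqref{chg} and \eqref{pair}, some $\gamma_p$ lies in $\Gamma_J$. This
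proves the claim.

Write $YD_x\sigma=D_w$, so that $w^{-1}=Tu\,(x^{-1}*T)$. Modulo $\delta$ we have
$T\Lambda_m=\Lambda_0+2\omega$, which is dominant for $R$. Therefore
$(x^{-1}*T)\Lambda_m=x^{-1}T\Lambda_m$: a letter of $x^{-1}$ absorbed in the
Demazure product must fix the weight it would act on. Hence
$w^{-1}\Lambda_m=\Lambda_0+\omega+2\lambda$ modulo $\delta$. For the color $\gamma$
of the claim we get $\ip{\Lambda_m}{w\gamma}=-1$, so $w\gamma<0$.

Factor $w=w'w''$ with $w''\in\W_J$ and $w'$ shortest in $w\W_J$. Then
$w''\gamma<0$, so $w''\notin\W_{J'}$. Thus $D_w$ has a right factor $D_mD_a$ with
$a\in\W_{J'}$. By \eqref{inter}, $D_ae^\nu D_{u_J}$ has the left factor
$e^\nu D_m$. Since $D_me^\nu D_m=0$ by \eqref{rank1}, we obtain \eqref{van}.
\end{proof}

Put $\varpi=\Lambda_m-\Lambda_0$, and let $h$ be the constant term of
$T^2\bar YY$ with respect to $z$.

\begin{kor}\label{two}
$(i)$ $\Phi e^\nu D_{u_J}=e^\nu\Phi D_{u_J}$.\qquad
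$(ii)$ $\RR(e^{-\varpi}\Phi e^\varpi)=h\Phi$.
\end{kor}

\begin{proof}
The operator $D_{u_J}$ is a left factor of $Y$, and $T$ changes $\nu$ by a
multiple of $\delta$. So Proposition \ref{cubic} can be iterated. It gives
$Y^Ne^\nu D_{u_J}=Ye^{T^{1-N}\nu}Y^{N-1}D_{u_J}$, or
\begin{equation}\label{iter}
e^{-\nu}\Phi_Ne^\nu D_{u_J}=\RR^{N-1}(e^{-\nu}\Phi_1e^\nu)\,D_{u_J}.
\end{equation}
Conjugation multiplies the coefficient of $Tx\sigma$ in $\Phi_1$ by
$e^{xu^{-1}\nu-\nu}$ and a power of $q$. By \eqref{chg} this factor lies in
$F[[z]]$, so $e^{-\nu}\Phi_1e^\nu\equiv1$. Now $(i)$ follows from Proposition
\ref{Phi}$(i)$.

For $(ii)$ take $j=0$, so that $\nu=-\varpi$ and $u_J=u$. With
$\kappa=\ip\omega\omega$, Proposition \ref{cubic} reads
$Y^2e^{-\varpi}Y=q^\kappa\,Ye^{-\varpi}Y^2$. Multiply by $e^{\Lambda_0}$ on the left
and by $e^{-\Lambda_m}$ on the right. By \eqref{YL} the result is
$Ye^\varpi Y^2=q^\kappa\,Y^2e^\varpi Y$, that is,
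$$Y^2e^\varpi Y=Ye^{T^{-1}\varpi}Y^2 .$$
So \eqref{iter} also holds with $\varpi$ and $Y$ in place of $\nu$ and $D_{u_J}$.
In \eqref{H} we now have $H=\Db_u$, which gives
$e^{-\varpi}\Phi_1e^\varpi=T\bar Y$. Therefore
$\RR(e^{-\varpi}\Phi_Ne^\varpi)=\RR^N(T\bar Y)$, and this converges to $h\Phi$.
\end{proof}

\subsection{The constant term}

\begin{lm}\label{const}
$h=1-Z$.
\end{lm}

\begin{proof}
First we show that $h\in\HH^0$. Call $y\in\Wt$ minimal if
$y^{-1}\Rt_0^+\subset\Rt^+$. If $y$ is minimal, then so is $y\sigma$. Also, either
$y\alpha_i$ is a simple root of $\Rt_0$, or $y\alpha_i\notin\Rt_0$ and $ys_i$ is
minimal. Start from the minimal element $T^2$ and apply \eqref{modz} repeatedly.
We get $T^2\bar YY\equiv\sum h_yy$ with $h_y\in\HH^0$ and $y$ minimal. Only the
terms with $y\in\Wt_0$ contribute, by Proposition \ref{Phi}$(i)$, and these $y$
have length zero in $\Wt_0$.

Thus $K=h-1+Z$ lies in $\HH^0$. It commutes with $D_i$ for $i\in I_0$, because
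$T^2\bar YY$ and $Z$ do.

For an operator whose coefficients are polynomials in the $(1-e^\beta)^{-1}$, let
$\ev$ denote the substitution $e^{\alpha_1}=\dots=e^{\alpha_\ell}=0$ in the
coefficients. Then $\ev(XX')=\ev(\ev(X)X')$, and
\begin{equation}\label{ev}
\ev(yD_\beta)=\begin{cases}ys_\beta,&y\beta\in R^++\Z\delta,\\ y,&y\beta\in R^-+\Z\delta.\end{cases}
\end{equation}

Next we show that $\ev(K)=0$ implies $K=0$. If $\ev(K)=0$, then
$$\ev(aK)=\ev(D_aK)=\ev(KD_a)=0\qquad\text{for all }a\in\W_0 .$$
Suppose that $K=\sum n_xD_x^0\ne0$, and take $x$ of maximal length with $n_x\ne0$.
The roots in $\Rt_0^+\cap x\Rt_0^-$ are affine functions that decrease along a
segment joining two alcoves. So their finite parts lie in an open half-space,
and some $a\in\W_0$ maps them all into $R^+$. By \eqref{ev}, $\ev(aD_x^0)=ax$. For
any other $x'$ we have $\ev(aD^0_{x'})=ax''$ with $x''\le x'$. So $ax$ has
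coefficient $n_x$ in $\ev(aK)$, a contradiction.

It remains to compute $\ev(Z)$ and $\ev(h)$. We have
$\ev(D_{a_\gamma}\tau)=t_\gamma b_\gamma^{-1}$, and $\ev(t_\gamma b^{-1}\Db_b)=0$ for
$b\in\W_0$, $b\ne1$. Hence $\ev(Z)=t_{\alpha_m}$.

For $a\in\W_0$ we have $s_m*(au)=au$, and $s_i*(au)=(s_i*a)u$ for $i\in I_0$.
Therefore $y*u=\varepsilon(y)u$ for $y\in\W$, where $\varepsilon(y)\in\W_0$ is the
Demazure product of the letters other than $s_m$ in a reduced word for $y$. For
$x\in\W$ and $y=xu^{-1}$, formula \eqref{ev} gives
$$\ev(T^2D_x\sigma D_u\sigma)=t_{2\omega-y\omega}\,(y*u)\,\sigma=t_{\omega-y\omega}\,\varepsilon(y).$$
The condition $x\le u$ is equivalent to $yw_\bullet\ge w_\bullet$. By the subword
property, this means $\varepsilon(yw_\bullet)=w_\bullet$. Write $y=pb$, with
$b\in\W_0$ and $p$ shortest in $y\W_0$. By \eqref{mob},
$$\ev(h)=\sum_p(-1)^{l(p)}\,t_{\omega-p\omega}
\sum_{\substack{b\in\W_0\\ \varepsilon(p)*(bw_\bullet)=w_\bullet}}(-1)^{l(b)}\,\varepsilon(p)*b .$$
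If $\varepsilon(p)$ has a right descent $s$, then $b\mapsto sb$ is a sign-reversing
involution of the inner sum. Otherwise $\varepsilon(p)=1$, so $p\in\{1,s_m\}$ and
$b=1$. Hence $\ev(h)=1-t_{\alpha_m}$ and $\ev(K)=0$.
\end{proof}

\subsection{Raising the level}
Put $E(X)=\sum_{n\ge0}X^n/(q)_n$. This power series satisfies $E(qX)=(1-X)E(X)$.

\begin{tm}\label{rec_tm}
For every weight $\mu$ of nonnegative level,
\begin{equation}\label{main}
\Phi(e^{\mu+\Lambda_m})=E(Z)\,e^{\Lambda_m}\Phi(e^\mu).
\end{equation}
If $\Lambda_j$ has level one and $\Lambda$ is a dominant integral weight with
$\ip\Lambda{\alpha_i^\vee}=0$ for $i\in J(j)$, then
\begin{equation}\label{rec}
\ch W(\Lambda+\Lambda_j)=\sum_{n\ge0}\frac{Z^n}{(q)_n}\,e^{\Lambda_j}\ch W(\Lambda).
\end{equation}
In particular, \eqref{intro} holds for every dominant integral $\Lambda$.
\end{tm}

\begin{proof}
Put $\Phi'=e^{-\Lambda_m}\Phi e^{\Lambda_m}$ and $Z'=e^{-\Lambda_m}Ze^{\Lambda_m}$.
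Since $\deg\ge0$ on the support of $\Phi$, we have $\Phi'\in\M$ and $\Phi'\equiv1$.
The operator $Z$ has coefficients in $F$ and is supported on $\W_0t_\theta\W_0$,
where $\deg=1$. So $Z'$ has coefficients in $zF$, and $TZ'=qZ'T$.

We have $Te^{-\Lambda_m}=e^{-\Lambda_m}Te^{-\varpi}$, and
$e^{\Lambda_m}Y=e^\varpi Ye^{\Lambda_m}$ by \eqref{YL}. Corollary \ref{two}$(ii)$
and Lemma \ref{const} therefore give
$$\RR\Phi'=e^{-\Lambda_m}\,\RR(e^{-\varpi}\Phi e^\varpi)\,e^{\Lambda_m}=(1-Z')\Phi' .$$
Consequently $X=E(Z')^{-1}\Phi'\in\M$ satisfies
$$\RR X=E(qZ')^{-1}(1-Z')\Phi'=X,\qquad X\equiv1 .$$
By Proposition \ref{Phi}$(i)$, $X=\Phi$. This is \eqref{main}, and for $j=m$ it
gives \eqref{rec}.

For $j\ne m$ we have $D_{u_J}e^\Lambda=e^\Lambda$, so Corollary \ref{two}$(i)$ gives
$\Phi(e^{\Lambda+\nu})=e^\nu\Phi(e^\Lambda)$. Now apply \eqref{main} with
$\mu=\Lambda+\nu$.
\end{proof}

\section{Character formulas}
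\label{char_sect}

\subsection{Character formula for nested weights}
Let $\Lambda_{j_1},\dots,\Lambda_{j_k}$ have level one. We say that the sequence
$j_1,\dots,j_k$ is \emph{nested} if $j_r\notin J(j_s)$ whenever $r<s$. The sequence
$0,\dots,0,j,\dots,j,m,\dots,m$ is nested in every type. In types $A_\ell$ and
$C_\ell$ we have $J(j)=\{j+1,\dots,\ell\}$ for $j<m$, so every sequence
$j_1\le\dots\le j_k\le m$ is nested. When $m=\ell$ this accounts for all dominant
integral weights. The case $A_\ell$, $m=1$ is symmetric to it.

\begin{tm}\label{pos_tm}
If $j_1,\dots,j_k$ is nested, then
\begin{equation}\label{AG}
\ch W(\Lambda_{j_1}+\dots+\Lambda_{j_k})=\sum_{n_1,\dots,n_k\ge0}
\frac{Z^{n_k}e^{\Lambda_{j_k}}\cdots Z^{n_2}e^{\Lambda_{j_2}}Z^{n_1}e^{\Lambda_{j_1}}}{(q)_{n_1}\cdots(q)_{n_k}} .
\end{equation}
Each numerator is a finite sum of exponentials with nonnegative integer
coefficients.
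\end{tm}

\begin{proof}
The formula follows from \eqref{rec} by induction, starting from $\ch W(0)=1$.

For positivity we use the Demazure crystals $B_x(\mu)$ of the Kac--Moody algebra
whose Cartan matrix is that of $\Rt_0$. Call $\Db^0_xe^\mu$ an \emph{atom} if
$x\in\Wt_0$ and $\mu$ is dominant for $\Rt_0$. By [L], this atom is the character
of $B_x(\mu)\setminus\bigcup_{y<x}B_y(\mu)$, and the nonempty sets of this form
partition the crystal $B(\mu)$. So it is enough to show that the set $\mathcal C$
of finite sums of atoms is stable under $e^{\Lambda_j}$ and under $Z$.

By [Jo] and [LLM], the tensor product of a highest weight element with a
Demazure crystal is a disjoint union of Demazure crystals, one in each component
that it meets. So $e^{\Lambda_j}\Db_x^0e^\mu$ is the character of a set which, in
each component that it meets, is a Demazure crystal minus a union of Demazure
crystals. Hence it lies in $\mathcal C$.

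For $Z$, we first note that $\Db_aD_b$ is a sum of operators $\Db_w$, $w\in\W_0$,
whenever $a,b\in\W_0$. Indeed, $w\le a*s$ is equivalent to $\min(w,ws)\le a$. By
induction on $l(b)$, each $w$ determines an element $w^\flat$ such that
$w\le a*b$ is equivalent to $w^\flat\le a$. By \eqref{mob},
$\Db_aD_b=\sum_{w^\flat=a}\Db_w$.

Now write $x=ax_0$, with $a\in\W_0$ and $x_0$ shortest in $\W_0x$. By Lemma
\ref{Zlm},
$$Z\Db_x^0=\Db_aZ\Db^0_{x_0}=\sum_\gamma\Db_aD_{a_\gamma}\Db^0_{y_\gamma},\qquad
y_\gamma=\tau b_\gamma x_0=t_\theta a_\gamma^{-1}x_0 .$$
For $i\in I_0$ we have
$y_\gamma^{-1}\alpha_i=x_0^{-1}a_\gamma\alpha_i+\ip{\alpha_i}\theta\delta$. If this
root is negative, then $a_\gamma\alpha_i<0$, and the summand vanishes because
$D_i\Db_i=0$. In the remaining summands $y_\gamma$ is shortest in $\W_0y_\gamma$,
so they are sums of operators $\Db^0_{wy_\gamma}$. Hence
$Z\mathcal C\subset\mathcal C$.
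\end{proof}

For $\g=\mathfrak{sl}_2$ we have $Z=t_{\alpha_1}$. With $N_i=n_i+\dots+n_k$, the
numerator in \eqref{AG} for $\Lambda=k_0\Lambda_0+k_1\Lambda_1$ equals
$e^\Lambda z^{N_1+\dots+N_k}q^{N_1^2+\dots+N_k^2+N_{k_0+1}+\dots+N_k}$. This is the
Andrews--Gordon sum.

\subsection{Character formula for arbitrary weights}

\begin{tm}\label{all_tm}
Let $\Lambda$ be any dominant integral weight of level $k$. Put
$\mu=\Lambda-k\Lambda_m$, let $r$ be the difference between the largest and the
smallest charge in $\W\mu$, and put
$$P_\Lambda=\sum_{i=0}^r\frac{(-1)^iq^{i(i+1)/2}}{(q)_i(q)_{r-i}}\;T^{2r-i}Y^{2r-i}e^\mu .$$
Then $P_\Lambda$ is a finite $\Q(q)$-linear combination of exponentials of level
zero, and
\begin{equation}\label{gen}
\ch W(\Lambda)=\sum_{n_1,\dots,n_k\ge0}
\frac{Z^{n_k}e^{\Lambda_m}\cdots Z^{n_1}e^{\Lambda_m}\,P_\Lambda}{(q)_{n_1}\cdots(q)_{n_k}} .
\end{equation}
\end{tm}

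\begin{proof}
Applying \eqref{main} $k$ times gives \eqref{gen} with $\Phi(e^\mu)$ in place of
$P_\Lambda$. We show that the two are equal.

For any weight $\lambda$, $D_ie^\lambda$ is an integer combination of exponentials
of weights on the segment from $\lambda$ to $s_i\lambda$. On weights of level zero
modulo $\delta$, the group $\Wt$ acts through $\W$. So, modulo $\delta$, all weights
in $\Phi_N(e^\mu)$ lie in the convex hull of $\W\mu$. If $c$ is the smallest charge
in $\W\mu$, then $\Phi(e^\mu)$ and $P_\Lambda$ involve only charges at most $c+r$. By
Proposition \ref{Phi}$(ii)$ their difference involves only charges greater than
$c+r$, so it is zero.
\end{proof}

\section{The cases $A_\ell$, $C_\ell$ and $D_\ell$}
\label{case_sect}

If $f$ is $\W_0$-invariant, only the term $\gamma=\alpha_m$ of \eqref{Z} survives,
and $Zf=D_{w_\bullet}t_\theta f$. Weyl's formula for $D_{w_\bullet}$ gives
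\begin{equation}\label{sym}
Zf=\sum_{\gamma\in\Gamma_{\rm long}}\ \prod_{\alpha\in R_0,\ \ip\alpha\gamma=1}(1-e^{-\alpha})^{-1}\ t_\gamma f .
\end{equation}
We also use $t_\gamma e^{\Lambda_0}=qe^\gamma e^{\Lambda_0}t_\gamma$ and
$t_\gamma e^{\Lambda_m}=q^2e^\gamma e^{\Lambda_m}t_\gamma$. Below, $\lambda$ is the
partition with $n_s$ parts equal to $s$, and $(q)_\lambda=(q)_{n_1}\cdots(q)_{n_k}$.
Roots are written in the usual coordinates $\epsilon_i$.

\subsection{Types $A_\ell$ and $C_\ell$}
Put $x_i=e^{\epsilon_i}$ for $i\le m$, and $x_{[j]}=x_1\cdots x_j$. In type $C_\ell$
we have $m=\ell$. Define operators on polynomials in $x_1,\dots,x_m$ by
$$H_s=\sum_{i=1}^mD_{i-1}\cdots D_1\,x_1^s\,\rho\,\Db_{m-1}\cdots\Db_i,\qquad
(\rho f)(x)=f(x_2,\dots,x_m,qx_1).$$
As in \eqref{sym}, on symmetric polynomials
$$H_s=\sum_ix_i^s\prod_{p\ne i}(1-x_p/x_i)^{-1}\,\Theta_i,$$
where $\Theta_i$ replaces $x_i$ by $qx_i$. These are the creation operators of [Ji]
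and [G]: the product $H_{\lambda_1}H_{\lambda_2}\cdots1$, taken over the parts of
$\lambda$, is the modified Hall--Littlewood polynomial $Q'_\lambda(x;q)$.

In type $C_\ell$ the long colors are $2\epsilon_i$, and \eqref{Z} gives
$e^{-s\Lambda_0}Ze^{s\Lambda_0}=q^sH_{2s}$. In type $A_\ell$ put
$y_p=e^{-\epsilon_{\ell+2-p}}$ for $p\le\ell+1-m$. Then $e^\gamma=x_iy_p$, and
$e^{-s\Lambda_0}Ze^{s\Lambda_0}$ is $q^s$ times the product of $H_s$ in the variables
$x$ and $H_s$ in the variables $y$. Theorem \ref{pos_tm} now takes the following
form.

\begin{kor}
Let $\Lambda=\Lambda_{j_1}+\dots+\Lambda_{j_k}$ with $0\le j_1\le\dots\le j_k\le m$. In
type $A_\ell$,
$$x_{[j_1]}\cdots x_{[j_k]}\,\chi_{W(\Lambda)}=\sum_{\lambda_1\le k}\frac{q^{|\lambda|}}{(q)_\lambda}\,
Q'_\lambda(y;q)\;H_k^{n_k}x_{[j_k]}\cdots H_2^{n_2}x_{[j_2]}H_1^{n_1}x_{[j_1]} .$$
In type $C_\ell$, where $\Lambda$ is an arbitrary dominant integral weight,
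$$x_{[j_1]}\cdots x_{[j_k]}\,\chi_{W(\Lambda)}=\sum_{\lambda_1\le k}\frac{q^{|\lambda|}}{(q)_\lambda}\;
H_{2k}^{n_k}x_{[j_k]}\cdots H_4^{n_2}x_{[j_2]}H_2^{n_1}x_{[j_1]} .$$
\end{kor}

For $\Lambda=k\Lambda_0$ the numerators are $q^{|\lambda|}Q'_\lambda(x;q)Q'_\lambda(y;q)$
and $q^{|\lambda|}Q'_{2\lambda}(x;q)$. These are Hall--Littlewood sums of the kind
obtained in [IMSS], [Y] and [D], and we claim no novelty for these two special
cases.

\subsection{Type $D_\ell$}
Let $m=1$, $\zeta=e^{\epsilon_1}$ and $x_i=e^{\epsilon_i}$ for $2\le i\le\ell$. The
colors are $\epsilon_1\pm\epsilon_i$, and the corresponding translations send $\zeta$
to $q\zeta$ and $x_i$ to $q^{\pm1}x_i$. Put
$$M_s=\sum_{i=2}^\ell\ \sum_{\eta=\pm1}\ x_i^{\eta s}
\prod_{\substack{2\le p\le\ell\\ p\ne i}}\frac1{(1-x_i^{-\eta}x_p)(1-x_i^{-\eta}x_p^{-1})}\ \Theta_i^{\,\eta}.$$
From \eqref{AG} and \eqref{sym} we obtain

\begin{kor}
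In type $D_\ell$ with $\omega=\omega_1$,
$$\chi_{W(k_0\Lambda_0+k_1\Lambda_1)}=\sum_{\lambda_1\le k_0+k_1}
\frac{\zeta^{|\lambda|}\,q^{\sum_i(i\lambda_i+\max(0,\lambda_i-k_0))}}{(q)_\lambda}\;
M_{\lambda_1}M_{\lambda_2}\cdots1,$$
where the product is taken over the parts of $\lambda$.
\end{kor}

\begin{thebibliography}{FJLMM}

\bibitem[A]{A} G. E. Andrews, \textit{An analytic generalization of the Rogers--Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. USA {\bf 71} (1974), 4082--4085.

\bibitem[BJT]{BJT} I. Baranovi\'c, M. Jerkovi\'c, G. Trup\v cevi\'c, \textit{Generating sets of standard modules for $D_4^{(1)}$}, arXiv:2601.19415.

\bibitem[BPT]{BPT} I. Baranovi\'c, M. Primc, G. Trup\v cevi\'c, \textit{Bases of Feigin--Stoyanovsky's type subspaces for $C_\ell^{(1)}$}, Ramanujan J. {\bf 45} (2018), 265--289.

\bibitem[D]{D} X. Ding, \textit{Hall--Littlewood functions for CMPP partitions}, arXiv:2612.04804.

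\bibitem[DK]{DK} P. Di Francesco, R. Kedem, \textit{Difference equations for graded characters from quantum cluster algebra}, Transform. Groups {\bf 23} (2018), 391--424.

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \textit{Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian}, Lett. Math. Phys. {\bf 88} (2009), 39--77.

\bibitem[FJLMM]{FJLMM} B. Feigin, M. Jimbo, S. Loktev, T. Miwa, E. Mukhin, \textit{Bosonic formulas for $(k,\ell)$-admissible partitions}, Ramanujan J. {\bf 7} (2003), 485--517; Addendum, 519--530.

\bibitem[FJMMT]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Y. Takeyama, \textit{Fermionic formulas for $(k,3)$-admissible configurations}, Publ. RIMS {\bf 40} (2004), 125--162.

\bibitem[FS]{FS} B. L. Feigin, A. V. Stoyanovsky, \textit{Functional models of the representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf 28} (1994), 55--72.

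\bibitem[G]{G} A. M. Garsia, \textit{Orthogonality of Milne's polynomials and raising operators}, Discrete Math. {\bf 99} (1992), 247--264.

\bibitem[IMSS]{IMSS} T. Imamura, M. Mucciconi, T. Sasamoto, T. Scrimshaw, \textit{Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525.

\bibitem[J1]{J1} M. Jerkovi\'c, \textit{Character formulas for Feigin--Stoyanovsky's type subspaces of standard $\widetilde{\mathfrak{sl}}(3,\C)$-modules}, arXiv:1105.2927.

\bibitem[J2]{J2} M. Jerkovi\'c, \textit{Character recurrences and level one formulas for $B_2^{(1)}$}, arXiv:2610.08251.

\bibitem[JP]{JP} M. Jerkovi\'c, M. Primc, \textit{Quasi-particle fermionic formulas for $(k,3)$-admissible configurations}, arXiv:1107.3900.

\bibitem[Ji]{Ji} N. Jing, \textit{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. {\bf 87} (1991), 226--248.

\bibitem[Jo]{Jo} A. Joseph, \textit{A decomposition theorem for Demazure crystals}, J. Algebra {\bf 265} (2003), 562--578.

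\bibitem[K]{K} V. G. Kac, \textit{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KRTW]{KRTW} S. Kanade, M. C. Russell, S. Tsuchioka, S. O. Warnaar, \textit{Remarks on the conjectures of Capparelli, Meurman, Primc and Primc}, arXiv:2404.03851.

\bibitem[Ku]{Ku} S. Kumar, \textit{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. {\bf 204}, Birkh\"auser, 2002.

\bibitem[L]{L} P. Littelmann, \textit{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. {\bf 116} (1994), 329--346.

\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann, P. Magyar, \textit{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. {\bf 130} (2002), 293--318.

\bibitem[Lu]{Lu} G. Lusztig, \textit{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. {\bf 37} (1980), 121--164.

\bibitem[M]{M} I. Makhlin, \textit{Characters of Feigin--Stoyanovsky subspaces and Brion's theorem}, arXiv:1402.5506.

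\bibitem[O]{O} R. Ollivier, \textit{Compatibility between Satake and Bernstein-type isomorphisms in characteristic $p$}, arXiv:1211.5366.

\bibitem[P1]{P1} M. Primc, \textit{Vertex operator construction of standard modules for $A_n^{(1)}$}, Pacific J. Math. {\bf 162} (1994), 143--187.

\bibitem[P2]{P2} M. Primc, \textit{Basic representations for classical affine Lie algebras}, J. Algebra {\bf 228} (2000), 1--50.

\bibitem[T1]{T1} G. Trup\v cevi\'c, \textit{Combinatorial bases of Feigin--Stoyanovsky's type subspaces of higher-level standard $\widetilde{\mathfrak{sl}}(\ell+1,\C)$-modules}, J. Algebra {\bf 322} (2009), 3744--3774.

\bibitem[T2]{T2} G. Trup\v cevi\'c, \textit{Characters of Feigin--Stoyanovsky's type subspaces of level one modules for affine Lie algebras of types $A_\ell^{(1)}$ and $D_4^{(1)}$}, Glas. Mat. {\bf 46} (2011), 49--70; arXiv:1002.0348.

\bibitem[Y]{Y} O. X. M. Yao, \textit{Proofs of eight conjectures of CMPP and KRTW on coloured partitions}, arXiv:2612.01028.

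\end{thebibliography}
\end{document}
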